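\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}

\newcommand{\Li}{\mathrm{Li}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ba}{\bm{\alpha}}

\title{Linear independence of multiple polylogarithms\\ without determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Kawashima's criterion for the linear
independence of complex or $p$-adic values of multiple polylogarithms over a
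number field, with a better dependence on heights. One numerical term of the
original statement rests on an incorrect estimate. We prove the criterion with
the corrected term in all cases, and with the printed term for all but finitely
many parameter vectors $\ba$ in each number field.
\end{abstract}

\section{Introduction}

Multiple polylogarithms are iterated integrals on the punctured projective line.
Their linear independence as functions is elementary, whereas that of their
values is known mainly at points very close to the base point of integration.
M.~Kawashima \cite[Theorem~2.2]{Kaw} recently gave a criterion of this kind at an
arbitrary place of an arbitrary number field. The purpose of this paper is to
simplify its proof.

\medskip

Such criteria are usually obtained from explicit Pad\'e approximants. For the
classical polylogarithms we mention the work of E.~M.~Nikishin \cite{Nik},
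M.~Hata \cite{Hata}, and S.~David, N.~Hirata-Kohno and Kawashima \cite{DHK}.
V.~N.~Sorokin \cite{S1,S2} constructed approximants for multiple polylogarithms
with rational parameters and studied them by means of Nikishin systems
(see \cite[Remark~7.6]{Kaw}). Kawashima replaced this analytic input by a theory
of Rodrigues ideals in the Weyl algebra. He uses it to show that a determinant of
approximants is a nonzero constant, estimates the approximants and their
remainders, and concludes by the general criterion \cite[Proposition~5.6]{DHK}.

\medskip

Our proof starts from the supposed relation. Let $F$ be a linear combination of
$1$ and multiple polylogarithms which vanishes at $\beta$. We apply a Rodrigues
operator $R_n$ directly to the Laurent series $g=F/(z-\beta)$. A comparison of
degrees shows that one of the first coefficients of $R_ng$ is nonzero. Since
$F(\beta)=0$, this coefficient is too small for the product formula. No
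approximants, adjoint operators, ideals or determinants are needed, and a single
estimate for $R_n$ serves at all places. The proof of Theorem~\ref{main} quotes
only the product formula and the prime number theorem.

Several ingredients are borrowed, and are proved again below. The operator $R_n$
and Lemma~\ref{lower} come from \cite[Section~7]{Kaw}, and the construction goes
back to Sorokin. The proof of functional independence is the standard one
(cf.~\cite{DDMS}). Lemma~\ref{perfect} is a normality statement of the kind
studied by K.~Mahler \cite{Mah}. The idea of dividing a supposed relation by
$z-\beta$ is familiar from the theory of $E$-functions; see F.~Beukers,
J.-P.~B\'ezivin and P.~Robba \cite{BBR} and Y.~Andr\'e \cite{And}.

\medskip

There is one qualification. The numerical constant printed in
\cite[Theorem~2.2]{Kaw} is derived from a coefficient bound which is false
(Section~\ref{appendix}). Our theorem contains the statement which the argument
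of \cite{Kaw} yields once that bound is corrected. Because we save a height term,
it also contains the printed statement, except for finitely many vectors $\ba$ in
each number field. For those vectors we do not prove the printed statement in
full; Remark~\ref{scope} describes what is left.

\section{Notation and statement of the main results}\label{statement}

Let $K$ be a number field of degree $d$, and let $v$ be a place of $K$ with
completion $K_v$ and local degree $d_v$. We normalize $|\cdot|_v$ so that its
restriction to $\Q$ is the $(d_v/d)$th power of the usual real or $p$-adic
absolute value. The product formula and the triangle inequality then hold. Put
$\eta_v=d_v/d$ if $v\mid\infty$ and $\eta_v=0$ otherwise. We have
$\sum_v\eta_v=1$ and
\begin{equation}\label{triangle}
|x_1+\dots+x_N|_v\le N^{\eta_v}\max_i|x_i|_v .
\end{equation}
For a vector $\bm{x}=(x_i)$ with entries in $K$, we write
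\[
H_v(\bm{x})=\max_i\{1,|x_i|_v\},\quad H(\bm{x})=\prod_vH_v(\bm{x}),\quad
h_v=\log H_v,\quad h=\log H .
\]

Let $\N=\{1,2,\dots\}$. Throughout, we fix $m,r\in\N$ and a vector
$\ba=(\alpha_1,\dots,\alpha_m)$ of distinct nonzero elements of $K$, and we set
\[
q=m+1,\qquad M=q^r-1,\qquad B=\sum_{j=1}^r q^{r-j}(j\log q+1).
\]

\begin{definition}
For $\bm{s}=(s_1,\dots,s_k)\in\N^k$ and $1\le i_1,\dots,i_k\le m$, the associated
\emph{multiple polylogarithm} is the series
\begin{equation}\label{series}
\Li_{\bm{s}}\Bigl(\frac{\alpha_{i_1}}{\alpha_{i_2}},\dots,
\frac{\alpha_{i_{k-1}}}{\alpha_{i_k}},\frac{\alpha_{i_k}}{z}\Bigr)
=\sum_{0<n_1<\dots<n_k}
\frac{\alpha_{i_1}^{n_1}\alpha_{i_2}^{n_2-n_1}\cdots\alpha_{i_k}^{n_k-n_{k-1}}}
{n_1^{s_1}\cdots n_k^{s_k}}\,z^{-n_k}.
\end{equation}
Its \emph{weight} is $|\bm{s}|=s_1+\dots+s_k$. It converges in $K_v$ for
$|z|_v>H_v(\ba)$; see \eqref{Fk}.
\end{definition}

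For $\beta\in K$, let $(\ba,\beta)$ denote the vector
$(\alpha_1,\dots,\alpha_m,\beta)$, and put
\[
U_v(\ba,\beta)=(M+1)\bigl(h_v(\beta)-h_v(\ba)\bigr)-Mh(\ba,\beta)
-(M\log2+B+rM).
\]

\begin{theorem}\label{main}
Let $v_0$ be a place of $K$, and let $\beta\in K$ satisfy
$|\beta|_{v_0}>H_{v_0}(\ba)$ and $U_{v_0}(\ba,\beta)>0$. Then $1$ and the $M$
elements
\[
\Li_{\bm{s}}(\alpha_{i_1}/\alpha_{i_2},\dots,\alpha_{i_{k-1}}/\alpha_{i_k},
\alpha_{i_k}/\beta)
\qquad(k\ge1,\ \bm{s}\in\N^k,\ |\bm{s}|\le r,\ 1\le i_j\le m)
\]
of $K_{v_0}$ are linearly independent over $K$.
\end{theorem}

In \cite[Theorem~2.2]{Kaw} the same conclusion is stated under the hypothesis
$V_{v_0}(\ba,\beta)>0$, where
\begin{align*}
V_v(\ba,\beta)&=(M+1)h_v(\beta)-h_v(\ba)
-M\Bigl(h(\beta)+\frac1m\sum_{i=1}^mh(\alpha_i)+h(\ba)\Bigr)\\
&\quad-(M\log2+B_0+rM),\\
B_0&=\frac{r(r+1)}2\log q+r=\sum_{j=1}^r(j\log q+1).
\end{align*}
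After correction, the argument given there yields $B$ in place of $B_0$. This is
case (i) of the next statement. Case (ii) has the printed constant.

\begin{corollary}\label{cor}
Let $|\beta|_{v_0}>H_{v_0}(\ba)$. The conclusion of Theorem~$\ref{main}$ holds in
each of the following cases.
\begin{enumerate}
\item[\rm(i)] $V_{v_0}(\ba,\beta)>B-B_0$.
\item[\rm(ii)] $V_{v_0}(\ba,\beta)>0$, and either $r=1$ or
$H(\alpha_1)\cdots H(\alpha_m)\ge6(m+1)$.
\end{enumerate}
For a given $K$, the last inequality fails for only finitely many vectors $\ba$,
all lengths $m$ being counted together.
\end{corollary}

\begin{remark}\label{scope}
The printed statement is thus proved unless the three conditions
\[
r\ge2,\qquad H(\alpha_1)\cdots H(\alpha_m)<6(m+1),\qquad
0<V_{v_0}(\ba,\beta)\le B-B_0
\]
hold simultaneously. The second one does hold in the classical case $\ba=(1)$.
The argument of \cite{Kaw} does not establish the statement in this range either.
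We know of no counterexample.
\end{remark}

\noindent\textbf{Outline of the article.}
Section~\ref{rodrigues} collects the formal properties of the Rodrigues operator.
In Section~\ref{nonvanishing} we attach a nonzero element of $K$ to any linear
combination of multiple polylogarithms. Section~\ref{estimates} provides the
estimates, and Section~\ref{proofs} completes the proofs. The appendix,
Section~\ref{appendix}, explains the difference between $B_0$ and $B$ and is not
used in the proofs.

\section{Rodrigues operator for multiple polylogarithms}\label{rodrigues}

We work in the field $K((1/z))$. For $\phi\in K((1/z))$, let $\deg\phi$ be the
largest exponent of $z$ occurring in $\phi$, with $\deg0=-\infty$, and let
$[\phi]_k$ be the coefficient of $z^{-k-1}$.

It is convenient to index the series \eqref{series} by the word
$w=i_10^{s_1-1}\cdots i_k0^{s_k-1}$ in the letters $0,1,\dots,m$, and to denote it
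by $f_w$. The length $|w|$ is the weight. For the empty word we put
$f_\emptyset=1$. Let $\W_s$ be the set of words of length at most $s$ which do not
begin with $0$, the empty word included. Then $\#\W_s=q^s$. Termwise
differentiation of \eqref{series} gives
\begin{equation}\label{system}
f_{wi}'=\omega_if_w\quad(wi\in\W_r),\qquad
\omega_0=-\frac1z,\quad\omega_i=\frac1z-\frac1{z-\alpha_i}\quad(1\le i\le m).
\end{equation}
Hence, for $A_w\in K(z)$, with the convention $A_w=0$ for $w\notin\W_s$,
\begin{equation}\label{derivative}
\Bigl(\sum_{w\in\W_s}A_wf_w\Bigr)'
=\sum_{w\in\W_s}\Bigl(A_w'+\sum_{i=0}^mA_{wi}\,\omega_i\Bigr)f_w .
\end{equation}

Put $b(z)=\prod_{i=1}^m(z-\alpha_i)$. For $n\in\N$ and $0\le s\le r$, define
\begin{gather*}
E_s(n)=\Bigl\{\sum_{w\in\W_s}A_wf_w\Bigm|A_w\in K[z],\ \deg A_w<n\Bigr\},\\
L_n=\frac1{n!}\,z^nb(z)^n\frac{d^n}{dz^n},\qquad
R_n=L_{q^{r-1}n}\cdots L_{qn}L_n .
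\end{gather*}

\begin{proposition}\label{formal}
Let $n\in\N$.
\begin{enumerate}
\item[\rm(i)] The series $f_w$ $(w\in\W_r)$ are linearly independent over $K(z)$.
\item[\rm(ii)] $R_nE_r(n)\subseteq K[z]$.
\item[\rm(iii)] If $\phi\ne0$ and $\deg\phi<-Mn$, then
$\deg R_n\phi=\deg\phi+Mn$.
\end{enumerate}
\end{proposition}

We first show that $L_n$ lowers the weight.

\begin{lemma}\label{lower}
For $1\le s\le r$ and $n\in\N$, we have $L_nE_s(n)\subseteq E_{s-1}(qn)$.
\end{lemma}

\begin{proof}
Let $\sum A_wf_w\in E_s(n)$, and use \eqref{derivative} to write its $j$th
derivative as $\sum A_{w,j}f_w$. We have $zb\,\omega_i\in K[z]$ and
$\deg\omega_i\le-1$, so induction on $j$ gives
\[
(zb)^jA_{w,j}\in K[z],\qquad\deg A_{w,j}<n-j .
\]
Thus $(zb)^nA_{w,n}$ is a polynomial of degree less than $qn$. If $|w|=s$, then
$A_{w,n}=A_w^{(n)}=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{formal}}]
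(i) Suppose that there is a nontrivial relation $\sum_{w\in\W_s}A_wf_w=0$. Choose
it with $s$ minimal, and then with as few nonzero $A_w$ with $|w|=s$ as possible.
Clearly $s\ge1$, and we may assume that one of these $A_w$ equals $1$. The derived
relation \eqref{derivative} has fewer terms of length $s$, so all its coefficients
vanish. For $|w|=s$ this says that $A_w\in K$. For $|w|=s-1$ it says that
$\sum_iA_{wi}\,\omega_i=-A_w'$, and the derivative of a rational function has no
residues. Taking residues at $\alpha_1,\dots,\alpha_m$ and then at $0$, we get
$A_{wi}=0$ for all $i$. So every coefficient of length $s$ is zero, a
contradiction.

\medskip\noindent
(ii) By Lemma~\ref{lower}, $R_nE_r(n)\subseteq E_0(q^rn)\subseteq K[z]$.

\medskip\noindent
(iii) For $k\ge0$ and $N\in\N$ we have
\begin{equation}\label{monomial}
L_Nz^{-k-1}=(-1)^N\binom{k+N}{N}b(z)^Nz^{-k-1}.
\end{equation}
Hence $L_N$ raises the degree of a nonzero series of negative degree by exactly
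$mN$. Since $m(n+qn+\dots+q^{r-1}n)=Mn$, the degree stays negative while the
factors of $R_n$ are applied to $\phi$, and the assertion follows.
\end{proof}

\section{Non-vanishing of a coefficient}\label{nonvanishing}

In this section and the next, we fix $\beta\in K$ and a nonzero vector
$\bm{c}=(c_w)_{w\in\W_r}$ with entries in $K$. We put
\begin{equation}\label{Fg}
F=\sum_{w\in\W_r}c_wf_w,\qquad g=\frac{F}{z-\beta}\in\frac1z\,K[[1/z]].
\end{equation}
The following proposition takes the place of the determinant in \cite{Kaw}.

\begin{proposition}\label{nonzero}
For every $n\in\N$ there is an integer $\ell$ with $0\le\ell\le M$ such that
$[R_ng]_\ell\ne0$. Moreover,
\begin{equation}\label{shift}
\beta^n[R_ng]_\ell=[R_n(z^ng)]_\ell .
\end{equation}
\end{proposition}

\begin{lemma}\label{perfect}
Let $n\in\N$. Every nonzero element of $E_r(n)$ has degree at least $-Mn$, and
there is $\psi\in E_r(n)$ with $\deg(g-\psi)<-Mn$.
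\end{lemma}

\begin{proof}
By Proposition~\ref{formal}~(ii) and (iii), $R_n$ would send a nonzero element of
smaller degree to a nonzero polynomial of negative degree. This proves the first
assertion. Consequently the linear map $E_r(n)\to K^{(M+1)n}$ which records the
coefficients of $z^{n-1},\dots,z^{-Mn}$ is injective. By
Proposition~\ref{formal}~(i) we have $\dim_KE_r(n)=(M+1)n$, so the map is
bijective. Take for $\psi$ the element for which these coefficients agree with
those of $g$. Both $g$ and $\psi$ have degree less than $n$, so
$\deg(g-\psi)<-Mn$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{nonzero}}]
Let $\psi=\sum A_wf_w$ be as in Lemma~\ref{perfect}. Then
\[
(z-\beta)(g-\psi)=\sum_{w\in\W_r}\bigl(c_w-(z-\beta)A_w\bigr)f_w\in E_r(n+1).
\]
The polynomials in parentheses take the values $c_w$ at $\beta$, so they are not
all zero. The sum is therefore nonzero by Proposition~\ref{formal}~(i), and
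Lemma~\ref{perfect} for $n+1$ gives
\[
-M(n+1)-1\le\deg(g-\psi)<-Mn .
\]
By Proposition~\ref{formal}~(iii), $R_n(g-\psi)$ has degree $-\ell-1$ for some
$0\le\ell\le M$. Since $R_n\psi$ is a polynomial, $[R_ng]_\ell\neq0$.

Finally, $(z^n-\beta^n)g=(z^{n-1}+\dots+\beta^{n-1})F$ lies in $E_r(n)$. Its image
under $R_n$ is a polynomial, which gives \eqref{shift}.
\end{proof}

\section{Estimates}\label{estimates}

We need one bound for the operator $R_n$ and one for the coefficients of $g$. Put
\[
C_n=2^{Mn}\prod_{j=1}^r\binom{q^rn+M}{q^{r-j}n}.
\]
The inequality $\binom XN\le(eX/N)^N$ shows that
\begin{equation}\label{Cn}
\log C_n\le(M\log2+B)n+O(1)\qquad(n\to\infty).
\end{equation}

\begin{lemma}\label{operator}
Let $v$ be a place of $K$ and let $\rho\ge H_v(\ba)$. For $\phi\in K((1/z))$, put
$\|\phi\|_D=\max_{0\le k\le D}|[\phi]_k|_v\,\rho^{-k}$. Then
\[
|[R_n\phi]_\ell|_v\le C_n^{\eta_v}\rho^{Mn+M}\|\phi\|_{Mn+M}
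\qquad(0\le\ell\le M).
\]
\end{lemma}

\begin{proof}
Write $b(z)^N=\sum_ib_iz^i$. Since $L_N$ preserves $K[z]$, equation
\eqref{monomial} gives
\[
[L_N\phi]_k=(-1)^N\sum_{i=0}^{mN}b_i\binom{k+i+N}{N}[\phi]_{k+i}\qquad(k\ge0).
\]
Up to sign, $b_i$ is a sum of $\binom{mN}{i}$ monomials of degree $mN-i$ in $\ba$.
This makes $2^{mN}$ terms in all, so \eqref{triangle} yields
\[
\|L_N\phi\|_D\le\Bigl(2^{mN}\binom{D+qN}{N}\Bigr)^{\eta_v}\rho^{mN}
\|\phi\|_{D+mN}.
\]
We apply this to the factors of $R_n$ from left to right, that is, with
$N=q^{r-j}n$ and $D=q^rn+M-qN$ for $j=1,\dots,r$. The result is
$\|R_n\phi\|_M\le C_n^{\eta_v}\rho^{Mn}\|\phi\|_{Mn+M}$. As $\rho\ge1$, the lemma
follows.
\end{proof}

For $k\ge0$, put
\[
\delta_v(k)=\max_{1\le j\le k+1}|j|_v^{-1},\qquad
\lambda_v(k)=H_v(\bm{c})\bigl(q^r(k+1)^r\bigr)^{\eta_v}\delta_v(k)^r .
\]
The function $\lambda_v$ is nondecreasing, and
$1\le\lambda_v(k)\le H_v(\bm{c})q^r(k+1)^r$. Since
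$\prod_v\delta_v(k)=\mathrm{lcm}(1,\dots,k+1)$, the prime number theorem gives
\begin{equation}\label{PNT}
\sum_v\log\lambda_v(k)=rk+o(k)\qquad(k\to\infty).
\end{equation}

\begin{lemma}\label{coefficients}
Let $v$ be a place of $K$.
\begin{enumerate}
\item[\rm(i)] For $k\ge0$ we have
$|[g]_k|_v\le(k+1)^{\eta_v}\lambda_v(k)H_v(\ba,\beta)^k$.
\item[\rm(ii)] If $|\beta|_v>H_v(\ba)$ and $F(\beta)=0$ in $K_v$, then
$|[g]_k|_v\le\gamma\,(k+1)^rH_v(\ba)^k$ for $k\ge0$, with $\gamma$ independent
of $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $F=\sum_{k\ge0}F_kz^{-k}$. By \eqref{series}, $F_k$ is a sum of at most
$q^r(k+1)^r$ terms. Each term is some $c_w$ times a monomial of degree $k$ in
$\ba$, divided by a product of at most $r$ integers from $[1,k]$. Hence
\begin{equation}\label{Fk}
|F_k|_v\le\lambda_v(k)H_v(\ba)^k .
\end{equation}
Since $[g]_k=\sum_{j=0}^kF_j\beta^{k-j}$, we obtain (i). Under the hypotheses of
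(ii), the same formula gives $[g]_k=-\sum_{j\ge1}F_{k+j}\beta^{-j}$ in $K_v$.
Using $k+j+1\le(k+1)(j+1)$, we find
\[
|[g]_k|_v\le H_v(\bm{c})q^r(k+1)^rH_v(\ba)^k
\sum_{j\ge1}(j+1)^r\Bigl(\frac{H_v(\ba)}{|\beta|_v}\Bigr)^j,
\]
and the last series converges.
\end{proof}

\section{Proof of the main results}\label{proofs}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
Suppose that the numbers in the theorem are linearly dependent. Then there is
$\bm{c}\ne\bm{0}$ such that the series $F$ in \eqref{Fg} satisfies $F(\beta)=0$ in
$K_{v_0}$. For $n\in\N$, let $u_n=[R_ng]_\ell\in K^\times$ be given by
Proposition~\ref{nonzero}, and put $D=Mn+M$.

For $v\ne v_0$, we apply Lemma~\ref{operator} to $\phi=g$ with
$\rho=H_v(\ba,\beta)$. By Lemma~\ref{coefficients}~(i),
\[
\log|u_n|_v\le Dh_v(\ba,\beta)+\eta_v\log C_n+\eta_v\log(D+1)+\log\lambda_v(D).
\]
At $v_0$ we use \eqref{shift}, and apply Lemma~\ref{operator} to $\phi=z^ng$ with
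$\rho=H_{v_0}(\ba)$. Since $[z^ng]_k=[g]_{k+n}$, Lemma~\ref{coefficients}~(ii)
gives
\[
\log|u_n|_{v_0}\le-nh_{v_0}(\beta)+(D+n)h_{v_0}(\ba)+\eta_{v_0}\log C_n+O(\log n).
\]
We add these inequalities over all places, noting that
$h_{v_0}(\ba,\beta)=h_{v_0}(\beta)$. The product formula, \eqref{Cn} and
\eqref{PNT} yield
\begin{align*}
0=\frac1n\sum_v\log|u_n|_v
&\le-h_{v_0}(\beta)+(M+1)h_{v_0}(\ba)+M\bigl(h(\ba,\beta)-h_{v_0}(\beta)\bigr)\\
&\qquad+M\log2+B+rM+o(1)\\
&=-U_{v_0}(\ba,\beta)+o(1).
\end{align*}
For large $n$ this contradicts $U_{v_0}(\ba,\beta)>0$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor}}]
We have $h_v(\ba,\beta)\le h_v(\ba)+h_v(\beta)$ for every $v$, and
$h_{v_0}(\ba,\beta)=h_{v_0}(\beta)$. Hence
$h(\ba,\beta)\le h(\ba)+h(\beta)-h_{v_0}(\ba)$, and so
\[
U_{v_0}(\ba,\beta)\ge V_{v_0}(\ba,\beta)+\frac Mm\sum_{i=1}^mh(\alpha_i)-(B-B_0).
\]
This settles case (i), and also case (ii) for $r=1$, where $B=B_0$. In general,
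the inequalities $q^{r-j}-1\le Mq^{-j}$ and $q\le2^m$ give
\[
B-B_0\le M\sum_{j\ge1}\frac{j\log q+1}{q^j}
=\frac Mm\Bigl(\log q+\frac{\log q}m+1\Bigr)\le\frac Mm\log(2eq).
\]
Since $2e<6$, the rest of case (ii) follows.

For the last assertion we use Northcott's theorem that $K$ has only finitely many
elements of bounded height. Let $\kappa$ be the number of $x\in K$ with $H(x)<2$.
If $\prod_iH(\alpha_i)<6(m+1)$, then $2^{m-\kappa}<6(m+1)$, because the $\alpha_i$
are distinct. This bounds $m$, and then every $H(\alpha_i)$.
\end{proof}

\section{Appendix: The numerical constant}\label{appendix}

The Pad\'e denominators used in \cite{Kaw} are, up to sign,
\[
P_{n,\ell}=\mathcal{L}_n\mathcal{L}_{qn}\cdots\mathcal{L}_{q^{r-1}n}z^\ell,
\qquad\text{where}\quad
\mathcal{L}_NP=\frac1{N!}\frac{d^N}{dz^N}\bigl(z^nb(z)^nP\bigr)\Big|_{n=N}.
\]
The factor $\mathcal{L}_{q^jn}$, for $0\le j\le r-1$, acts here on a polynomial of
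degree $(q^r-q^{j+1})n+\ell$, and it multiplies the leading coefficient by
$\binom{q^rn+\ell}{q^jn}$. The same binomial coefficient is the one supplied by
the norm estimate \cite[Lemma~8.1~(iii)]{Kaw}. The first display in the proof of
\cite[Proposition~8.2]{Kaw} has $\binom{q^{j+1}n+M}{n}$ instead, and this is the
origin of $B_0$. The correct binomial coefficients, taken at $\ell=M$, are those
in our $C_n$, and with them the computation in \cite{Kaw} gives $B$.

The bound obtained with $B_0$ is indeed false. Take $K=\Q$, $m=1$, $\alpha_1=1$
and $r=3$. The bound then asserts that all coefficients of $P_{n,0}$ have absolute
value at most $(2^{13}e^3)^{n+o(n)}$, where $2^{13}e^3<1.7\cdot10^5$. But by
Stirling's formula the leading coefficient is
\[
\binom{8n}{4n}\binom{8n}{2n}\binom{8n}{n}
=\Bigl(\frac{2^{48}}{3^6\,7^7}\Bigr)^{n+o(n)},
\qquad\frac{2^{48}}{3^6\,7^7}>4.6\cdot10^5 .
\]

\end{document}
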